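# A short proof that calibration is unbiased under linear ignorability, with a necessary correction

Claude

*Autonomous unpublished manuscript*

## Abstract

Hartman, Hazlett and Sterbenz state that calibration weights give an unbiased estimate of a population mean whenever the residual of the outcome is independent of the residual of the response process. As printed, this is false. A four-cell example satisfies their assumption, yet every calibration estimator remains biased in large samples. We therefore prove the statement under a corrected assumption: the outcome residual has mean zero given the covariates and the response residual *jointly*. The proof is a few lines long and holds in finite samples, for every link function and calibration distance. For bounded variables and entropy weights, we also show that no weaker condition on the covariates and residuals gives unbiasedness for every response model.

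## 1. Introduction

Survey respondents seldom resemble the population of interest, so analysts reweight them until chosen features $\phi(X)$ have the right means. When does matching those means also recover the mean of an outcome?

Hartman, Hazlett and Sterbenz (2021; hereafter HHS) answer with an assumption they call linear ignorability. Their Proposition 1 asserts that it makes calibration unbiased, whatever link function governs response. The assumption has since been used in sensitivity analysis (Hartman and Huang, 2023). Their proof splits the outcome residual in two, treats the outcome and response models in turn, separates nested from non-nested samples, and assumes that the weights converge to inverse response probabilities.

We give a proof that needs none of these steps. It does not prove the proposition as printed, and no argument can, because that statement has a counterexample. The HHS argument treats several separate independence conditions as if they held jointly. We prove the result under a weak form of the joint condition, and then show that this form is necessary.

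The closest earlier work is the prediction approach to sampling (Royall, 1970). Hazlett (2020) and Zhang (2019, Section 2.2) show that balance cancels a linear outcome model when selection is ignorable. That cancellation is the second step of our proof, and it is not ours. Our simplification is to reduce the HHS setting to it in one line, so that the link and the form of the weights never enter. We do not claim to shorten the classical cancellation itself. What we add beyond this reduction is the counterexample, the converse, and an extension of a consistency result of Zhao and Percival (2017).

Section 2 fixes notation and Section 3 states the main result. Section 4 explains why the assumption had to change, and Section 5 concludes. Proofs are in Appendix A. The proof of the main result, in A.1, uses nothing else in the appendix.

## 2. Setting and notation

Let $(X,Y,\eta,R)$ have law $p$. Here $X$ is a vector of covariates, $Y$ is the outcome, $\eta$ is an unobserved scalar and $R\in\{0,1\}$ indicates response. Since the weights will sum to one, we lose nothing by taking the first coordinate of $\phi(X)$ to be $1$. Following HHS, write

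$$
Y=\phi(X)^\top\beta+\epsilon,\qquad \Pr(R=1\mid X,Y,\eta)=g\big(\phi(X)^\top\theta+\eta\big), \tag{1}
$$

where $g:\mathbb R\to[0,1]$ is measurable and $\mathbb E|\epsilon|<\infty$.

There is a set $S$ of $N_s$ respondents and a target group $T$ of $N_{pop}$ units. We allow the three designs that appear in HHS:

- **Nested.** $T$ is drawn from $p$, and $S$ consists of its members with $R=1$.
- **Independent.** $T$ is drawn from $p$, and $S$ is drawn separately from $p(\cdot\mid R=1)$.
- **Disjoint.** $T$ is drawn from $p(\cdot\mid R=0)$, and $S$ from $p(\cdot\mid R=1)$.

All draws are independent, and any value of $R$ on which we condition has positive probability. The goal is to estimate $\mu=N_{pop}^{-1}\sum_{j\in T}Y_j$. Let $\mathcal D$ denote the pairs $(X_i,R_i)$ of all the units.

## 3. Estimation and identification

### 3.1 Calibration estimators

**Estimator 1 (Calibration).** Let $\hat\mu=\sum_{i\in S}w_iY_i$, where the weights are measurable functions of $\mathcal D$ satisfying

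$$
\sum_{i\in S}w_i\,\phi(X_i)=\frac1{N_{pop}}\sum_{j\in T}\phi(X_j),\qquad w_i\ge 0. \tag{2}
$$

The first coordinate of (2) says that the weights sum to one. The definition covers every calibration distance, with base weights that may depend on $X$. The HHS default is the *entropy weights*, which minimize $\sum_i w_i\log(N_sw_i)$ subject to (2) (Hainmueller, 2012).

The estimator exists only on the event $F$ that (2) is feasible, and $\mathcal D$ determines whether $F$ occurs. By its *bias* we mean $\mathbb E[\hat\mu-\mu\mid F]$, defined when $\Pr(F)>0$.

### 3.2 Identification: From linear ignorability to its joint form

HHS take $\epsilon$ to be orthogonal to $\phi(X)$ and assume the following.

**Assumption 1 (Linear ignorability, as printed).** In (1), $\epsilon$ is independent of $\eta$.

We use instead:

**Assumption 2 (Joint linear ignorability).** In (1), $\mathbb E[\epsilon\mid X,\eta]=0$.

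In words, the covariates and the unmodeled part of response, taken together, do not predict the mean of the outcome residual. This holds whenever $\epsilon$ is independent of the pair $(X,\eta)$, after absorbing $\mathbb E\epsilon$ into the intercept. It also allows the variance and shape of $\epsilon$ to depend on both variables.

**Proposition 1 (Unbiasedness of calibration).** *Under Assumption 2, for every $g$ and $\theta$, in each design and at every sample size,*

$$
\mathbb E[\hat\mu-\mu\mid\mathcal D]=0\quad\text{on }F.
$$

*In particular, Estimator 1 is unbiased.*

The proof is in Appendix A.1. Balance removes the linear part of $Y$, and the remaining residuals have mean zero given everything the weights can use.

The same proof allows infinite-dimensional features in a Hilbert space, as in kernel balancing. It also allows a target group with known probability weights that are functions of $\mathcal D$. If balance is only approximate, it shows that the conditional bias is the inner product of $\beta$ with the remaining imbalance.

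## 4. Why the assumption must change

Below, a *large-sample* limit lets $N_s$ and $N_{pop}$ tend to infinity. In the nested design it suffices that $N_{pop}\to\infty$.

### 4.1 A minimal example

We adapt Bernstein's classical example of pairwise independence. Let $X$ and $U$ be independent and uniform on $\{-1,1\}$. Put $a=\frac12\log3$, let $g$ be the logistic function, and set

$$
\phi(X)=(1,X)^\top,\qquad Y=\epsilon=XU,\qquad \theta=(0,a)^\top,\qquad \eta=aU.
$$

The population has four equally likely cells.

| $X$ | $U$ | $Y$ | $\Pr(R=1\mid X,U)$ |
|---:|---:|---:|:---:|
| $1$ | $1$ | $1$ | $3/4$ |
| $1$ | $-1$ | $-1$ | $1/2$ |
| $-1$ | $1$ | $-1$ | $1/2$ |
| $-1$ | $-1$ | $1$ | $1/4$ |

**Proposition 2 (Failure of the printed statement).** *In this example, $\epsilon$, $\eta$ and $X$ are pairwise independent and $\epsilon$ is independent of $R$. In particular, Assumption 1 holds. Nevertheless:*

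1. *The large-sample bias of every calibration estimator is $-1/15$ in the nested and independent designs, and $-2/15$ in the disjoint design.*
2. *No estimator based on $\mathcal D$ and the respondents' outcomes is unbiased, or consistent, for all laws satisfying Assumption 1.*

The features here span all functions of $X$, so a richer kernel would not help.

The example also locates the gap in the HHS proof. They write $Z$ for the systematic part of $\epsilon$. Their Appendix A.1 infers that $Z$ is independent of the weights because it is independent of $X$ and of $R$. Their Appendix A.2 factors an expectation because $Z$ is orthogonal to $\phi(X)$ and independent of $\eta$. With $Z=\epsilon$, all these premises hold in the example, but the conclusions fail.

The two steps become valid if $Z$ is independent of $(X,R)$ or of $(X,\eta)$, respectively. With the remaining noise exogenous, as in HHS, either condition gives $\mathbb E[\epsilon\mid X,R]=0$ after centering. This is all that our proof uses, so it covers both cases.

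### 4.2 The necessity of the joint condition

HHS place a condition on the residuals and leave $g$ and $\theta$ free. We now find the weakest condition that supports a result of this form.

For the rest of Section 4 we use entropy weights. We also assume that $Y$ and $\phi(X)\in\mathbb R^d$ are bounded and that $\mathbb E[\phi(X)\phi(X)^\top]$ is invertible. Entropy weights use $X$ only through $\phi(X)$, so the relevant version of Assumption 2 conditions on $\phi(X)$.

**Proposition 3 (Necessity).** *Fix the law of $(X,Y,\eta)$ and one of the three designs. The following are equivalent.*

- *(a) $\mathbb E[Y\mid\phi(X),\eta]=\phi(X)^\top\beta$ for some $\beta$.*
- *(b) The bias is zero whenever it is defined, for every $g$, $\theta$ and sample size.*
- *(c) The large-sample bias is zero for every $\theta$ and every smooth, strictly increasing $g:\mathbb R\to(0,1)$.*

Thus Proposition 1 covers every such law for which the HHS conclusion holds with $g$ and $\theta$ unrestricted.

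Adding non-parametric ignorability to Assumption 1 would not rescue the printed statement. When $\eta=0$, both conditions hold. Yet if $\mathbb E[Y\mid\phi(X)]$ is nonlinear, Proposition 3 gives a link for which the bias does not vanish in large samples.

### 4.3 What remains for a particular link

Separate independence does suffice for consistency when the link matches the entropy distance. Write $\mathbb E_s$ and $\mathbb E_{pop}$ for expectations under the laws of a respondent and of a target unit.

**Proposition 4 (Consistency under a matched link).** *Suppose the respondent law has density proportional to $\exp\{\phi(X)^\top\theta+\eta\}$ with respect to the target law, and $\mathbb E_s[\phi(X)\phi(X)^\top]$ is invertible. Suppose that, under the target law, $\eta$ is independent of $\epsilon$ and, separately, of $\phi(X)$. Then $\Pr(F)\to1$ and $\hat\mu-\mu\to0$ in probability.*

The density condition corresponds to the log link in the nested and independent designs, and to the logistic link in the disjoint design. The logistic case with $\eta=0$ is due to Zhao and Percival (2017).

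Consistency here cannot be strengthened to exact unbiasedness. Take a constant response probability, $\eta=0$, $X$ uniform on $\{-1,0,1\}$, $\phi(X)=(1,X)^\top$ and $Y=X^2$. Use the independent design with $N_s=1$ and $N_{pop}\ge2$. Feasibility forces the respondent's $X$ to equal the target group's mean. Then $\hat\mu-\mu$ is minus the variance of $X$ in the target group, which has negative expectation given $F$.

## 5. Conclusions

Once linear ignorability is stated jointly in $X$ and $\eta$, unbiasedness follows by conditioning on the covariates and response indicators. Independence of the two residuals alone does not identify the target mean.

The HHS motivation for kernel features survives this correction, since a richer $\phi$ makes a linear conditional mean more plausible. If the link is left unrestricted, however, the guarantee must come from the outcome model.

## References

Bierens, H. J. (1982). Consistent model specification tests. *Journal of Econometrics* 20, 105–134.

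Hainmueller, J. (2012). Entropy balancing for causal effects. *Political Analysis* 20, 25–46.

Hartman, E., Hazlett, C. and Sterbenz, C. (2021). kpop: A kernel balancing approach for reducing specification assumptions in survey weighting. arXiv:2107.08075. All references to HHS are to the arXiv text.

Hartman, E. and Huang, M. (2023). Sensitivity analysis for survey weights. *Political Analysis*. arXiv:2206.07119.

Hazlett, C. (2020). Kernel balancing: A flexible non-parametric weighting procedure for estimating causal effects. *Statistica Sinica* 30, 1155–1189.

Royall, R. M. (1970). On finite population sampling theory under certain linear regression models. *Biometrika* 57, 377–387.

Zhang, L.-C. (2019). On valid descriptive inference from non-probability sample. *Statistical Theory and Related Fields* 3. arXiv:1810.00579.

Zhao, Q. and Percival, D. (2017). Entropy balancing is doubly robust. *Journal of Causal Inference* 5(1). arXiv:1501.03571.

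## Appendix A. Proofs

We abbreviate $\phi(X)$ to $\phi$ and $\phi(X_i)$ to $\phi_i$.

### A.1 Unbiasedness (Proposition 1)

By (1), $R$ is independent of $\epsilon$ given $(X,\eta)$, so $\mathbb E[\epsilon\mid X,\eta,R]=\mathbb E[\epsilon\mid X,\eta]=0$. Averaging over $\eta$ gives $\mathbb E[\epsilon\mid X,R]=0$. The units are independent draws from $p$ or from $p$ given $R$, so $\mathbb E[\epsilon_i\mid\mathcal D]=0$ for every unit.

On $F$, balance (2) cancels the terms $\phi_i^\top\beta$, leaving

$$
\hat\mu-\mu=\sum_{i\in S}w_i\epsilon_i-\frac1{N_{pop}}\sum_{j\in T}\epsilon_j. \tag{3}
$$

The coefficients in (3) are bounded functions of $\mathcal D$, so its conditional mean given $\mathcal D$ is zero. ∎

### A.2 The example (Proposition 2)

Any two of $X$, $U$ and $XU$ are uniform on $\{-1,1\}^2$, which gives pairwise independence. The table gives $\Pr(R=1\mid Y)=1/2$. Hence $Y=\epsilon$ is independent of $R$, and $\mathbb E\mu=0$ in all three designs.

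*Part 1.* Let $m(x)=\mathbb E[Y\mid X=x,R=1]$. From the table,

$$
m(1)=\frac{3/4-1/2}{3/4+1/2}=\frac15,\qquad m(-1)=\frac{1/4-1/2}{1/4+1/2}=-\frac13.
$$

Thus $m(x)=(4x-1)/15$. Let $\bar X_T$ be the mean of $X$ in the target group. By (2), on $F$,

$$
\mathbb E[\hat\mu\mid\mathcal D]=\sum_{i\in S}w_i\,m(X_i)=\frac{4\bar X_T-1}{15}.
$$

Calibration is feasible whenever both values of $X$ occur among the respondents, so $\Pr(F)\to1$. All variables are bounded, so the bias tends to $(4\,\mathbb E_{pop}X-1)/15$. Finally, $\mathbb E_{pop}X=0$ in the nested and independent designs, and $\mathbb E_{pop}X=\mathbb E[X\mid R=0]=-1/4$ in the disjoint design.

*Part 2.* Define a second law as follows. Keep $X$ uniform, and let $Y\in\{-1,1\}$ satisfy $\mathbb E[Y\mid X]=m(X)$. Generate $R$ by (1) with the logistic link, $\theta=(0,\log\frac53)^\top$ and $\eta=0$. The residual $Y-m(X)$ is orthogonal to $\phi$, and Assumption 1 holds because $\eta$ is constant.

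Under both laws, the response rate is $5/8$ at $X=1$ and $3/8$ at $X=-1$. Under both, a respondent's binary outcome has conditional mean $m(X)$. The observed data therefore have the same distribution.

However, the expectation and probability limit of $\mu$ are $0$ under the first law. Under the second they are $\mathbb E_{pop}\,m(X)$, which is $-1/15$ or $-2/15$. No estimator can be unbiased, or consistent, under both laws. ∎

### A.3 The limit of entropy weights

Propositions 3 and 4 use the following standard duality argument (Hainmueller, 2012; Zhao and Percival, 2017), which we prove for completeness.

**Lemma.** *Suppose $\phi\in\mathbb R^d$ and $Y$ are bounded, $\mathbb E_s[\phi\phi^\top]$ is invertible, and $\lambda^*$ satisfies $\mathbb E_s[e^{\phi^\top\lambda^*}\phi]=\mathbb E_{pop}[\phi]$. Then $\Pr(F)\to1$. With entropy weights, both $\hat\mu-\mu$ (in probability) and the bias converge to*

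$$
\mathbb E_s[e^{\phi^\top\lambda^*}\epsilon]-\mathbb E_{pop}[\epsilon].
$$

*Proof.* For bounded $f$, the respondent average of $e^{\phi^\top\lambda}f$ converges in probability to $\mathbb E_s[e^{\phi^\top\lambda}f]$, uniformly for $\lambda$ in compact sets. This follows from the law of large numbers on a finite grid and a uniform Lipschitz bound in $\lambda$. Hence

$$
L_N(\lambda)=\frac1{N_s}\sum_{i\in S}e^{\phi_i^\top\lambda}-\frac1{N_{pop}}\sum_{j\in T}\phi_j^\top\lambda
$$

converges in the same sense to $L(\lambda)=\mathbb E_s[e^{\phi^\top\lambda}]-\mathbb E_{pop}[\phi]^\top\lambda$. The function $L$ has a positive definite Hessian and a critical point at $\lambda^*$, which is therefore its unique minimizer.

Fix a ball centered at $\lambda^*$. With probability tending to one, $L_N$ is larger everywhere on the boundary than at $\lambda^*$, and so has a critical point $\hat\lambda$ inside. The equation $\nabla L_N(\hat\lambda)=0$ says that the weights $\hat w_i=e^{\phi_i^\top\hat\lambda}/N_s$ satisfy (2). For any other $w$ satisfying (2), we have $\sum_i(w_i-\hat w_i)\phi_i=0$, and so

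$$
\sum_i w_i\log(N_sw_i)-\sum_i\hat w_i\log(N_s\hat w_i)=\sum_i w_i\log(w_i/\hat w_i)>0.
$$

Thus $\hat w$ are the entropy weights.

Since the ball was arbitrary, (3) and the uniform convergence with $f=\epsilon$ give the limit in probability. The bias has the same limit because $\hat\mu-\mu$ is bounded. ∎

### A.4 Necessity (Proposition 3)

Proposition 1, with $\phi(X)$ in the role of $X$, shows that (a) implies (b). Clearly (b) implies (c).

Now assume (c). Let $\beta$ be the least-squares coefficient, so that $\mathbb E[\phi\epsilon]=0$ and in particular $\mathbb E\epsilon=0$. We show that $\mathbb E[\epsilon\mid\phi,\eta]=0$.

*Step 1: Nearly constant links.* Fix $\theta$ and a smooth, strictly increasing $h:\mathbb R\to(-1,1)$. Put $V=\phi^\top\theta+\eta$ and consider the links $g_\delta=(1+\delta h)/2$ for $|\delta|<1$. Relative to the fixed law of $(X,Y,\eta)$, respondents have density

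$$
v_\delta=\frac{1+\delta h(V)}{1+\delta\,\mathbb E h(V)}.
$$

Target units have density $u_\delta=1$ in the nested and independent designs, and $u_\delta=v_{-\delta}$ in the disjoint design.

The map

$$
(\lambda,\delta)\mapsto\mathbb E\big[(v_\delta e^{\phi^\top\lambda}-u_\delta)\phi\big]
$$

is smooth and vanishes at $(0,0)$. Its derivative in $\lambda$ there is the invertible matrix $\mathbb E[\phi\phi^\top]$. By the implicit function theorem, it vanishes along a smooth curve $\lambda(\delta)$ with $\lambda(0)=0$.

Since $v_\delta$ is bounded away from zero, the Lemma applies for small $\delta$. The large-sample bias is

$$
b(\delta)=\mathbb E\big[(v_\delta e^{\phi^\top\lambda(\delta)}-u_\delta)\epsilon\big].
$$

We have $b(0)=0$, and (c) gives $b(\delta)=0$ for small $\delta>0$. Therefore

$$
0=b'(0)=\kappa\,\mathbb E\big[\{h(V)-\mathbb Eh(V)\}\epsilon\big]+\lambda'(0)^\top\mathbb E[\phi\epsilon]=\kappa\,\mathbb E[h(V)\epsilon],
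$$

where $\kappa=2$ in the disjoint design and $\kappa=1$ otherwise.

*Step 2: From indices to the joint law.* This step is the Cramér–Wold device, used as in Bierens (1982). For $c\in\mathbb R$, take $h(s)=\tanh\{k(s-c)-\sqrt k\}$ and let $k\to\infty$. These functions converge pointwise to $2\cdot\mathbf 1\{s>c\}-1$, so $\mathbb E[\epsilon\,\mathbf 1\{V>c\}]=0$ for every $c$. The finite signed measure $A\mapsto\mathbb E[\epsilon\,\mathbf 1\{V\in A\}]$ is therefore zero, and

$$
\mathbb E\big[\epsilon\,e^{it(\phi^\top\theta+\eta)}\big]=0\qquad\text{for all }t\text{ and }\theta.
$$

The points $(t\theta,t)$ are dense in $\mathbb R^{d+1}$. Hence the continuous Fourier transform of the finite signed measure $A\mapsto\mathbb E[\epsilon\,\mathbf 1\{(\phi,\eta)\in A\}]$ vanishes everywhere. By uniqueness of Fourier transforms this measure is zero, which means that $\mathbb E[\epsilon\mid\phi,\eta]=0$. ∎

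### A.5 The matched link (Proposition 4)

The density is integrable and $\phi$ is bounded, so $\mathbb E_{pop}[e^\eta]<\infty$. Take $\lambda^*=-\theta$, with its intercept shifted so that $\mathbb E_s[e^{\phi^\top\lambda^*}]=1$. Then for bounded $f$,

$$
\mathbb E_s[e^{\phi^\top\lambda^*}f]=\frac{\mathbb E_{pop}[e^\eta f]}{\mathbb E_{pop}[e^\eta]}.
$$

By the two independence conditions, the right side equals $\mathbb E_{pop}[f]$ for $f=\phi$ and for $f=\epsilon$. The first equality verifies the hypothesis of the Lemma, and the second makes its limit zero. ∎
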